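\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amscd,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\def\emptyset{\varnothing}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\BB{\mathcal{B}}
\def\GG{\mathcal{G}}
\def\QQ{\mathcal{Q}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Ornaments beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify ornaments of $r\ge3$ compact polyhedra in $\R^m$ well outside the range of the $r$-fold Whitney trick.
For three components of codimension $k\ge2$, a refinement of the $\mu$-invariant is a bijection onto a homotopy
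group when $m\le5k-4$, and this bound is sharp. Together with desuspension data it gives a complete
classification for $m\le6k-5$.

The case of orientable manifolds with $m=3k-1$, $k>2$, is a theorem of S.~Melikhov.
In this critical dimension we obtain an explicit answer for all polyhedra, all $r$ and all codimensions,
provided that $m\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_r$ be nonempty compact polyhedra, where $r\ge3$.
We call a continuous map $f=\bigsqcup f_i\colon\bigsqcup X_i\to\R^m$ an {\it ornament} if no point lies in all
of the $r$ images $f_i(X_i)$.
Ornaments form an open set $\OO$ in the space of all maps, and the problem is to describe the set $\pi_0(\OO)$
of {\it ornament homotopy} classes.

The subject began with circles in the plane, in the work of Fenn and Taylor \cite{FT}, who defined the
$\mu$-invariant, and of Vassiliev \cite{Va}, who found many further invariants.
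Melikhov \cite{Me} proved that $\mu$ is complete for three connected closed oriented $(2k-1)$-manifolds in
$\R^{3k-1}$, $k>2$.
Avvakumov, Mabillard, Skopenkov and Wagner \cite{AMSW}, building on \cite{MW1}, showed that it classifies
ornaments of $r$ spheres of codimension $k$ in $S^{rk-1}$ up to concordance if $k\ge2$, but not if $k=1$.
These proofs cancel $r$-fold points by a Whitney trick.
The metastable version of the trick \cite{MW2}, \cite{Sk} applies to concordances of codimension $k$ ornaments
when $m\le(r+1)k-4$.

We take another route, which works directly with homotopies and uses no surgery.
For components of codimension $k$ it identifies $\pi_0(\OO)$ with a homotopy group when $m\le(2r-1)k-4$
(Theorem \ref{t1}), and with the set of components of an explicit homotopy pullback when $m\le2rk-5$
(Theorem \ref{t3}).
For instance, three $4$-spheres in $\R^6$ form exactly $16$ ornaments; ornaments of three $7$-spheres in
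$\R^{10}$ are classified by $\Z/2\oplus\Z^3$; and those of four $2$-spheres in $\R^3$ by a Laurent polynomial in
four variables.
In none of these cases does the homotopy class of the Gauss map suffice.

\section{$\hat\mu$-invariant}\label{s2}

Throughout, $p_i=\dim X_i<m$, and
\[c_i=m-p_i,\qquad c=c_1+\dots+c_r,\qquad q_i=c-c_i.\]
Thus $q_i$ is the expected codimension of the intersection of all components except the $i$th.
If $q_i>m$, this intersection is generically empty. We can then shrink $X_i$ to a remote point, and after that
shrink the other components. So every ornament is homotopic to a fixed {\it trivial} ornament $\tau$, whose
components are distinct constant maps.
{\it We assume from now on that $q_i\le m$ for all $i$.}

Let $V_i=\Map(X_i,\R^m)$ and $K_i=\Map(X_i,\R^m\but0)$.
Let $J\subset\prod V_i$ be the open set of tuples in which at least one map misses $0$, and define
$Y_i\subset\prod_{j\ne i}V_j$ in the same way.
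Since $J$ is the union of the open sets $K_i\x\prod_{j\ne i}V_j$, there are weak equivalences
\[J\simeq K_1*\dots*K_r,\qquad Y_i\simeq\mathop{*}_{j\ne i}K_j.\]
As $K_i$ is $(c_i-2)$-connected, $J$ is $(c-2)$-connected and $Y_i$ is $(q_i-2)$-connected.

Let $C=[-1,1]^m$. We may regard $\OO$ as the space of ornaments in $\Int C$.
A {\it formal map} of a compact polyhedron $X$ is a map $f\colon C\x X\to\R^m$, $(y,x)\mapsto f^y(x)$, which sends
$\partial C\x X$ into $\Int C$. Its {\it trace} is the compact set
\[|f|=\{y\in C\mid y\in f^y(X)\}\subset\Int C.\]
We call $f$ {\it genuine} if $f^y$ does not depend on $y$; then its trace is its image.
We will often use the following fact.
\begin{itemize}
\item[$(*)$] If $Z\subset\Int C$ is compact, every map $Z\x X\to\R^m$ extends to a formal map, continuously in the
given map (by Dugundji's theorem), and the extensions form a convex set. So forgetting the extension is a homotopy
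equivalence.
\end{itemize}

For $S\subset\{1,\dots,r\}$ let $\OO^S$ be the space of tuples of formal maps $f_i$ of the $X_i$ such that
$\bigcap|f_i|=\emptyset$ and $f_i$ is genuine for $i\notin S$.
Thus $\OO^\emptyset=\OO$. We put $\hat\OO=\OO^{\{1,\dots,r\}}$.
The condition $\bigcap|f_i|=\emptyset$ says precisely that
\[e_f(y)=(f_1^y-y,\,\dots,\,f_r^y-y)\]
lies in $J$ for all $y\in C$.
So $\hat\OO$ is the preimage of a convex set under the fibration $\Map(C,J)\to\Map(\partial C,J)$.
Taking $\tau$ for the basepoint, we get $\hat\OO\simeq\Omega^mJ$, and the inclusion $\OO\subset\hat\OO$ induces
\[\hat\mu\colon\pi_0(\OO)\to\pi_m(J).\]
Explicitly, $\hat\mu(f)$ is the class of the map $\partial(C\x I)\to J$, $(y,t)\mapsto(1-t)e_\tau(y)+te_f(y)$.

Let $\Delta\subset(\R^m)^r$ be the thin diagonal. The usual invariant $\mu(f)\in H^{(r-1)m-1}(\prod X_i)$ is induced
from a generator by the {\it Gauss map} $\prod X_i\to\Delta^\perp\but0$, the projection of $\prod f_i$ along
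$\Delta$. If $u\in H^{rm-1}(J\x\prod X_i)$ is induced from a generator by the evaluation map to $(\R^m)^r\but0$, then
\begin{equation}\label{slant}
\mu(f)=\pm\,u/\hat\mu(f),
\end{equation}
the slant product with the Hurewicz image of $\hat\mu(f)$.%
\footnote{In the coordinates $\Delta\oplus\Delta^\perp$, the evaluation on $\partial(C\x I)\x\prod X_i$ is
$(y,t,x)\mapsto(a_t(x)-y,\,F_t(x))$, where $a_t(x)\in\Int C$ is a barycenter and $F_t$ is the linear homotopy
between the Gauss maps of $\tau$ and $f$. Shrinking $a_t$ to $0$ creates no zeros. So $u$ pulls back to the product
of a generator of $H^m(\partial(C\x I))$ with $\mu(f)-\mu(\tau)=\mu(f)$.}

There are also unstable invariants $\lambda_i(f)\in[X_i,Y_i]$, represented by $x\mapsto(f_j-f_i(x))_{j\ne i}$.
To compare them with $\hat\mu$ we need a model of $\Omega^m\Sigma^m$.
Let $A$ be an open set in a Banach space $V$, or a subpolyhedron of a compact contractible polyhedron $V$.
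Let $\hat A$ be the space of pairs $(\phi,\psi)$, where $\phi$ is a formal map of a point and $\psi\colon C\to V$ sends
$|\phi|$ into $A$. Let $A^\flat\subset\hat A$ be the subspace where $\phi$ is genuine, i.e.\ is a point of $\Int C$.
Both are homotopy functors of the pair $(V,A)$, and $(\phi,\psi)\mapsto\psi(\phi)$ is a homotopy equivalence
$A^\flat\to A$. The formula $y\mapsto(\phi(y)-y,\,\psi(y))$ identifies $\hat A$ with the space of maps
\[C\to(\R^m\but0)\x V\,\cup\,\R^m\x A\ \simeq\ S^{m-1}*A\]
whose boundary values lie in a certain contractible set.
Hence $A^\flat\subset\hat A$ is naturally equivalent to the suspension map $A\to\Omega^m\Sigma^mA$.
Given $f\in\hat\OO$ and $x\in X_i$, we get a point of $\hat Y_i$ by setting $\phi(y)=f_i^y(x)$ and
$\psi(y)=(f_j^y-y)_{j\ne i}$. So for each $T\subset\{1,\dots,r\}$ there is a commutative square
\begin{equation}\label{square}
\begin{CD}
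\OO@>>>\prod_{i\in T}\Map(X_i,Y_i^\flat)\\
@VVV@VVV\\
\hat\OO@>>>\prod_{i\in T}\Map(X_i,\hat Y_i).
\end{CD}
\end{equation}
Its left arrow induces $\hat\mu$, and its top arrow induces the $\lambda_i$.
In particular, $\hat\mu$ determines the stable classes of the $\lambda_i$. It need not determine the $\lambda_i$
themselves.

\begin{example}\label{ex}
Suppose that $q:=q_1\ge3$ and $p_1=2q-3$; then $m-q\ge1$.
Let $X_2$ be a disjoint union of two $p_2$-spheres, and let the other $X_i$ be spheres.
Embed $X_3,\dots,X_r$ and one half of $X_2$ as round spheres meeting transversely along an $(m-q)$-sphere, and
embed the other half of $X_2$ as a nearby concentric copy of the first.
The common points of $X_2,\dots,X_r$ form a union $Z$ of two disjoint $(m-q)$-spheres.
Let $f_1\colon S^{2q-3}\to\Int C\but Z$ be the Whitehead product of their meridians $\alpha$ and $\beta$.

By $(*)$, the space of formal maps of a point whose trace misses $Z$ is equivalent to $\Map(Z,S^{m-1})$.
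Since $q-1<m-1$, both meridians deform into its subspace $(\Omega^{m-q}S^{m-1})^2$, where Whitehead products vanish.
So $f$ is connected in $\hat\OO$ to an ornament with constant $f_1$, and hence to $\tau$. Thus $\hat\mu(f)=0$.

On the other hand, $\alpha$ and $\beta$ are linearly independent in $H_{q-1}(Y_1;\mathbb Q)$, because their slant
products with the evaluation class form a basis of the top cohomology of $X_2\x\dots\x X_r$.
Being a simply connected suspension, $Y_1$ is rationally a wedge of spheres.
Therefore $\lambda_1(f)=[\alpha,\beta]\ne0$, and $f$ is nontrivial.
If $q$ is odd, the same argument works with a single sphere $X_2$ and $f_1=[\alpha,\alpha]$.
\end{example}

\section{Classification}

A commutative square is {\it $\kappa$-cartesian} if the map from its initial corner to the homotopy pullback of
the other three is $\kappa$-connected.

\begin{theorem}\label{t1}
The inclusion $\OO\subset\hat\OO\simeq\Omega^mJ$ is $\min_i(2q_i-p_i-3)$-connected.
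In particular, $\hat\mu\colon\pi_0(\OO)\to\pi_m(J)$ is bijective if $p_i\le2q_i-4$ for all $i$, and surjective if
$p_i\le2q_i-3$ for all $i$.
\end{theorem}

By Example \ref{ex}, the bound $2q_i-4$ cannot be raised. The next two theorems apply beyond it.

\begin{theorem}\label{t2}
If $p_i\le c-3$ for some $i$, then $\lambda_i\colon\pi_0(\OO)\to[X_i,Y_i]$ is bijective.
\end{theorem}

\begin{theorem}\label{t3}
Suppose that $m\le2c-5$ and $q_i\ge3$ for all $i$. Let $T=\{i\mid p_i\ge2q_i-3\}$.
Then the square \eqref{square} is $1$-cartesian.
Thus ornament homotopy classes correspond bijectively to homotopy classes of the following data: a point of
$\Omega^mJ$ and, for each $i\in T$, a deformation of the associated map $X_i\to\Omega^m\Sigma^mY_i$ into $Y_i$.
\end{theorem}

When the $X_i$ are spheres, Theorem \ref{t3} yields an exact sequence of pointed sets
\[\pi_{m+1}(J)\to\bigoplus_{i\in T}\pi_{p_i+1}(\hat Y_i,Y_i^\flat)\to\pi_0(\OO)\xrightarrow{\hat\mu}\pi_m(J)\to
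\bigoplus_{i\in T}\pi_{p_i}(\hat Y_i,Y_i^\flat).\]
We first deduce two explicit classifications. The theorems are proved in \S\ref{s4} and \S\ref{s5}.

\begin{corollary}\label{c1}
Let $p_1+\dots+p_r=(r-1)m-1$ and $m\ge3$.
Let $G_i$ be the group $H^{p_i}(X_i)$ if $c_i\ge2$, and the augmentation ideal of the group ring
$\Z[H^{p_i}(X_i)]$ if $c_i=1$.

{\rm(a)} If all $p_i\ge2$, then $\hat\mu$ is a bijection onto $G_1\otimes\dots\otimes G_r$.
If all $c_i\ge2$, then $\mu$ itself is a bijection onto $H^{(r-1)m-1}(\prod X_i)$.

{\rm(b)} If some $p_i<2$, then $r=3$ and, up to order, $(p_1,p_2,p_3)=(m-1,m-1,1)$.
In this case $\lambda_3$ is a bijection onto $[X_3,\Gamma]$, where $\Gamma$ is the complete bipartite graph on the
sets $H^{m-1}(X_1)$ and $H^{m-1}(X_2)$.
\end{corollary}

\begin{proof}
Here $c=m+1$ and $p_i=q_i-1$. So $p_i\le2q_i-4$ is equivalent to $p_i\ge2$, and it holds if all $c_j\ge2$.
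By the Hurewicz and K\"unneth theorems, $\pi_m(J)=\bigotimes\tilde H_{c_i-1}(K_i)$.
By Hopf's classification theorem, evaluation identifies $\pi_{c_i-1}(K_i)$ with $H^{p_i}(X_i)$, and so
$\tilde H_{c_i-1}(K_i)=G_i$.
The evaluation map of $J$ is the join of those of the $K_i$. Hence the slant product in \eqref{slant} is, up to sign,
the tensor product of the natural maps $G_i\to H^{p_i}(X_i)$. Now (a) follows from Theorem \ref{t1}.

If $p_i<2$, then $q_i\le2$, which forces the dimensions listed in (b). Theorem \ref{t2} applies since
$1\le c-3$, and the map $K_1*K_2\to\pi_0(K_1)*\pi_0(K_2)=\Gamma$ is $2$-connected.
\end{proof}

Part (a) contains the theorem of \cite{Me} and extends it to $k=2$.
It also shows that for $r\ge4$ ornaments of $r$ spheres $S^{r-2}$ in $\R^{r-1}$ are classified by
$\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$, with $\pm\mu$ equal to the sum of the coefficients.
By (b), ornaments $S^{m-1}\sqcup S^{m-1}\sqcup S^1\to\R^m$, $m\ge3$, are classified by the conjugacy classes of a
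free group of countable rank.

For a pointed space $A$ let $D_nA=(E\Sigma_n)_+\wedge_{\Sigma_n}A^{\wedge n}$.

\begin{corollary}\label{c2}
If $X_i=S^{p_i}$, $c_i\ge2$ and $p_i\le2q_i-4$ for all $i$, then
\[\pi_0(\OO)\cong\bigoplus_{n_1,\dots,n_r\ge1}
\pi^s_{m-r+1}\bigl(D_{n_1}S^{c_1-1}\wedge\dots\wedge D_{n_r}S^{c_r-1}\bigr).\]
In particular, for $0\le n\le2k-3$, ornament homotopy classes of three $(2k-1+n)$-spheres in $\R^{3k-1+n}$ are in
bijection with
\[\pi_n^s\ \oplus\ \pi_n^s(\R P^\infty/\R P^{k-2})^{\oplus3}.\]
\end{corollary}

\begin{proof}
The maps $K_i\leftarrow\Omega^{p_i}S^{m-1}\to\Omega^\infty\Sigma^\infty S^{c_i-1}$ are $(m-2)$-connected.
Joining with the other factors raises this connectivity by $q_i\ge4$, so in computing $\pi_m(J)$ we may replace
$K_i$ by $\Omega^\infty\Sigma^\infty S^{c_i-1}$.
This space is stably equivalent to $\bigvee_{n\ge1}D_nS^{c_i-1}$ \cite{Sn}.
Since $m\le2c-4$, the group $\pi_m(J)$ is stable, and the first formula follows from Theorem \ref{t1}.
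In the special case, the terms with $\sum n_i\ge5$ vanish because $m-2<5(k-1)$, and
$D_2S^{k-1}=\Sigma^{k-1}(\R P^\infty/\R P^{k-2})$.
\end{proof}

The cases $(k,n)=(2,1)$ and $(3,2)$ give the groups $(\Z/2)^4$ and $\Z/2\oplus\Z^3$ of the introduction.

\section{Stable range}\label{s4}

We will make the formal components genuine one at a time. This takes three lemmas.

Let $R\subset\R^n$ be open and convex. For a compact polyhedron $Z\subset R$ put $E(Z)=R\but Z$ and
$M(Z)=\Map(Z,\R^n\but0)$, and define $E(Z)\to M(Z)$ by $w\mapsto(z\mapsto w-z)$.

\begin{lemma}\label{dual}
Let $Z\subset Z'\subset R$ be compact polyhedra with $\dim Z'\le a$ and $\dim(Z'\but Z)\le d$, where
$0\le d\le a\le n-2$. Then the square
\[\begin{CD}E(Z')@>>>M(Z')\\@VVV@VVV\\E(Z)@>>>M(Z)\end{CD}\]
is $(2n-a-d-3)$-cartesian. In particular, $E(Z')\to M(Z')$ is $(2n-2a-3)$-connected.
\end{lemma}

\begin{proof}
The last assertion is the case $Z=\emptyset$. We use induction on $d$.
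A composite of $\kappa$-cartesian squares is $\kappa$-cartesian, so we may assume that $Z'=Z\cup\sigma$, where
$\sigma$ is a simplex of dimension $\le d$ and $Z\cap\sigma=\partial\sigma$. Consider the diagram
\[\begin{CD}E(Z')@>>>E(\sigma)@>>>M(\sigma)\\@VVV@VVV@VVV\\E(Z)@>>>E(\partial\sigma)@>>>M(\partial\sigma).\end{CD}\]
The left square consists of two open sets, their union and their intersection.
By general position, the two inclusions of $E(Z')$ are $(n-a-1)$- and $(n-d-1)$-connected.
So this square is $(2n-a-d-3)$-cartesian by the Blakers--Massey theorem.
In the right square the top arrow is an equivalence. The bottom arrow is $(2n-2d-1)$-connected by induction
(or is an equivalence, if $\sigma$ is a point).
Hence the outer rectangle is $(2n-a-d-3)$-cartesian.
It is also the composite of our square with the homotopy cartesian square formed by $M(Z')$, $M(\sigma)$, $M(Z)$ and
$M(\partial\sigma)$. The assertion follows.
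\end{proof}

The projections that forget a component of an ornament are not fibrations. The next lemma lets us argue fiberwise
anyway.

\begin{lemma}\label{fiber}
Let $\BB$ be an open set in a Banach space, $V$ a closed affine subspace of a Banach space $V'$, and
$W'\subset\BB\x V'$ an open set. Let $W=W'\cap(\BB\x V)$.
Call $b\in\BB$ good if the inclusion of fibers $W_b\subset W'_b$ is $\kappa$-connected.
If every map of a cube into $\BB$ can be uniformly approximated by maps with only good values, then the inclusion
$W\subset W'$ is $\kappa$-connected.
\end{lemma}

\begin{proof}
We use the following case of Michael's selection theorem \cite[Theorem 1.2]{Mi}.
Let $B$ be a cube, $\Lambda$ a Banach space and $U\subset B\x\Lambda$ an open set whose fibers over $B$ are nonempty and
$(\dim B-1)$-connected. Then every section of $U$ over $\partial B$ extends over $B$.%
\footnote{The hypotheses of Michael's theorem hold because $U$ is completely metrizable, and its fibers are closed
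in $U$, depend lower semicontinuously on the point of $B$, and meet small product neighborhoods in convex sets.}

We may assume that $0\in V$.
Let $(b,v)\colon(B,\partial B)\to(W',W)$ be a map, where $\dim B\le\kappa$.
After a small linear homotopy of $b$, all its values are good.
Let $\Lambda$ be the space of paths $\gamma$ in $V'$ with $\gamma(0)=0$ and $\gamma(1)\in V$.
Let $U$ consist of the pairs $(\beta,\gamma)$ such that the path $(1-t)v(\beta)+\gamma(t)$ lies in $W'_{b(\beta)}$.
Then $U$ is open. Its fibers are homotopy fibers of the inclusions $W_{b(\beta)}\subset W'_{b(\beta)}$, so they are
$(\kappa-1)$-connected.
Over $\partial B$ there is the section $\gamma(t)=tv(\beta)$, and an extension of it deforms $(b,v)$ into $W$
relative to $\partial B$.
\end{proof}

\begin{lemma}\label{gp}
Let $U\subset C$ be a compact polyhedron and $B$ a cube. Let $f_l\colon B\x C\x X_l\to\R^m$ be PL families of formal
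maps, where $l$ runs over a subset of $\{1,\dots,r\}$. Then for generic $g_l\in GL_m(\R)$ near the identity and for
{\rm every} $\beta\in B$, the set $U\cap\bigcap_l|g_lf_l(\beta)|$ is a polyhedron of dimension at most
$\max(\dim U-\sum_lc_l,\ 0)$.
\end{lemma}

\begin{proof}
The set is a polyhedron since the maps are PL.
On each of finitely many simplices, $f_l(\beta,y,x)=My+Nx+w(\beta)$, where the matrix $N$ has rank $\le p_l$.
Choose a $c_l\x m$ matrix $P$ of rank $c_l$ with $PN=0$. The equation $g_lf_l(\beta,y,x)=y$ implies
\[P(g_l^{-1}-M)\,y=Pw(\beta).\]
The matrix on the left does not depend on $\beta$, and is a generic $c_l\x m$ matrix when $g_l$ is generic.
So for each choice of one simplex for each $l$, the resulting system of $\sum c_l$ equations has maximal rank on
every simplex of $U$.
\end{proof}

Note that $g_lf_l$ is genuine if $f_l$ is.

The following notation will be used until the end of \S\ref{s5}.
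Fix an index $i$ and a set $S\not\ni i$, and write $X,p,q,Y$ for $X_i,p_i,q_i,Y_i$.
Let $\BB$ be the convex set of all tuples $b=(f_j)_{j\ne i}$ of formal maps such that $f_j$ is genuine for
$j\notin S$. Put
\[Z_b=\bigcap_{j\ne i}|f_j|,\qquad e_b(y)=(f_j^y-y)_{j\ne i}.\]
Thus $e_b(y)\in Y$ if and only if $y\notin Z_b$.
We take $R=\Int C$ in the definition of $E(Z)$, and let $F(Z)\supset E(Z)$ be the space of formal maps of a point
whose trace misses $Z$.
By $(*)$, the map $F(Z)\to M(Z)$, $\phi\mapsto(\phi-\id)|_Z$, is a homotopy equivalence.

\begin{proof}[Proof of Theorem \ref{t1}]
It suffices to show that $\OO^S\subset\OO^{S\cup\{i\}}$ is $(2q-p-3)$-connected.
The fibers of these spaces over $b\in\BB$ are $\Map(X,E(Z_b))\subset\Map(X,F(Z_b))$.
If $Z_b$ is a polyhedron of dimension $\le m-q$, then $E(Z_b)\subset F(Z_b)$ is $(2q-3)$-connected by
Lemma \ref{dual}, and so the inclusion of the fibers is $(2q-p-3)$-connected.
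By PL approximation and Lemma \ref{gp} with $U=C$, every map of a cube into $\BB$ is approximated by maps all of whose
values are of this kind. Now apply Lemma \ref{fiber}.
\end{proof}

\section{Unstable range}\label{s5}

Beyond the stable range a formal component can no longer be made genuine while the others stay fixed.
We will move the others so as to make room for additional cells of small dimension.

Let $E_b=\R^m\but Z_b$, and extend $e_b$ over $\R^m$ using the radial retraction onto $C$, so that $e_b(E_b)\subset Y$.
For a compact polyhedron $A$, let $\GG(A)$ be the space of pairs $(b,\iota)$, where $b\in\BB$ and $\iota\colon A\to E_b$.
This is a contravariant homotopy functor of $A$, and $(b,\iota)\mapsto e_b\iota$ is a natural map
$\GG(A)\to\Map(A,Y)$.
Requiring $\iota(A)\subset\Int C$ does not change the weak homotopy type of $\GG(A)$, because in a compact family all
the $Z_b$ lie inside a smaller cube.

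\begin{lemma}\label{cells}
Let $A\subset A'$ be compact polyhedra with $\dim A'\le p$ and $\dim(A'\but A)\le s$, where $1\le s\le p$. Then the map
\[\GG(A')\to\GG(A)\x_{\Map(A,Y)}\Map(A',Y)\]
is $(c-s-2)$-connected.
\end{lemma}

\begin{proof}
Put $\kappa=c-s-2$. The pullback in the statement is a homotopy pullback, since restriction of maps is a fibration.
We only consider maps $\iota$ into $\Int C$.
Let $\hat\BB$ be the space of all tuples $(f_j)_{j\ne i}$ of formal maps. For a compact $U\subset\Int C$ let
$\BB(U)\subset\BB$ and $\hat\BB(U)\subset\hat\BB$ be defined by the condition $Z_b\cap U=\emptyset$.

{\it Step 1.} Let $U\subset U'\subset\Int C$ be compact polyhedra with $\dim U'\le p$ and $\dim(U'\but U)\le s$.
We claim that the square formed by $\BB(U')$, $\hat\BB(U')$, $\BB(U)$ and $\hat\BB(U)$ is $\kappa$-cartesian.

By $(*)$, $\hat\BB(U)\simeq\Map(U,Y)$, and similarly for $U'$. So the homotopy pullback is equivalent to
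$\BB(U)\x_{\Map(U,Y)}\Map(U',Y)$. By $(*)$ again, this is equivalent to the space $H$ of pairs
$\bigl((f_j),(\hat f_j)\bigr)\in\BB\x\hat\BB(U')$ such that $\hat f_j^y=f_j^y$ for all $y\in U$ and all $j\ne i$.
We pass from $H$ to $\BB(U')$ by imposing the conditions $\hat f_j=f_j$ one at a time.
At the step corresponding to $j$ we apply Lemma \ref{fiber}, taking for the base the space of the remaining data
$(f_l,\hat f_l)_{l\ne i,j}$. Put
\[Z'=U'\cap\bigcap_{l\ne i,j}|\hat f_l|,\qquad Z=U\cap Z'.\]
If $j\notin S$, then by $(*)$, applied to $U\cup Z'$, the inclusion of fibers is equivalent to
\[\Map\bigl(X_j,E(Z')\bigr)\to\Map\bigl(X_j,\,E(Z)\x_{M(Z)}M(Z')\bigr).\]
If $j\in S$, we get the same map with $F$ in place of $E$, and it is an equivalence whenever $Z'$ is a polyhedron.

Given a family in the base, approximate $f_l$ and $\hat f_l$ by PL families satisfying the same equalities, and
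compose both with a generic $g_l$. Let $n=\sum_{l\ne i,j}c_l$. Since $r\ge3$, we have $n\ge1$.
By Lemma \ref{gp}, applied to $U'$ and to the closure of $U'\but U$, we may assume that $\dim Z'\le p-n=m-q_j$ and
$\dim(Z'\but Z)\le d:=\max(s-n,0)$. Note that $d\le s-1$.
By Lemma \ref{dual}, the connectivity of the inclusion of fibers is at least
\[2m-(m-q_j)-d-3-p_j=c-d-3\ge\kappa.\]

{\it Step 2.} Let $W'$ be the space of pairs consisting of a map $\iota\colon A'\to\Int C$ and a path in
$\hat\BB(\iota A)$ from $\BB(\iota A)$ to $\hat\BB(\iota A')$. The pairs with constant paths form $\GG(A')$.
Over each PL map $\iota$ the inclusion of fibers is $\kappa$-connected by Step 1.
Hence $\GG(A')\subset W'$ is $\kappa$-connected by Lemma \ref{fiber}.
The map from $\GG(A')$ to the homotopy pullback of $\GG(A)\to\Map(A,Y)\leftarrow\Map(A',Y)$ extends over $W'$: a pair
$(\iota,b_t)$ gives the point $(b_0,\iota|_A)$, the map $e_{b_1}\iota$ and the homotopy $e_{b_t}\iota|_A$.

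{\it Step 3.} Let $B$ be a cube of dimension $\le\kappa$. Consider a map of $B$ to the pullback in the statement,
lifted to $\GG(A')$ over $\partial B$. By Step 2 it suffices to lift it, up to homotopy, to a map
$(B,\partial B)\to(W',\GG(A'))$.
Put $L=B\x A'$ and $L_0=B\x A\cup\partial B\x A'$. We are given
\[b\colon B\to\BB,\qquad\iota\colon L_0\to\Int C,\qquad h\colon L\to Y,\qquad\text{with }h=e_b\iota\text{ on }L_0.\]
Extend $\iota$ over $L$ and move it linearly to a nearby generic PL map, adding to $h$ the resulting small change of
$e_b\iota$. Let $\bar\iota\colon L\to B\x C$ be the corresponding level-preserving map.
Let $L_1$ be the closure of the set of those points of $L\but L_0$ which share their $\bar\iota$-image with another
point of $L$. By general position,%
\footnote{Triangulate $(L,L_0)$ by subdividing the product cells. For two open simplices, the first not in $L_0$, the
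pairs $(v,w)$ of distinct points of these simplices with the same $B$-coordinate form a manifold of dimension
$\le\dim B+s+p$. Since $v\ne w$, the vector $\iota(v)-\iota(w)$ is a surjective linear function of the images of the
vertices. So generically it vanishes transversely.}
\[\dim L_1\le\dim B+s+p-m\le q-2.\]
Since $Y$ is $(q-2)$-connected, the map $e_b\colon\bar\iota(L_0)\to Y$ extends to a map
$e'\colon\bar\iota(L_0\cup L_1)\to Y$, and $h$ is homotopic relative to $L_0$ to a map $h'$ which equals $e'\bar\iota$ on
$L_0\cup L_1$. Any two distinct points with the same $\bar\iota$-image lie in $L_0\cup L_1$.
So $e'$ extends over $\bar\iota(L)$ in such a way that $h'=e'\bar\iota$.

Extend $e'$ further to a map $B\x C\to\prod_{j\ne i}V_j$ which agrees with $e_b$ on $\partial(B\x C)$.
Then $e'=e_{b'}$ for a family $b'\colon B\to\hat\BB$.
The map $\iota$ and the straight paths from $b$ to $b'$ give the required lift.
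\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $j\ne i$ we have $c_i<q_j\le m$, so $p\ge1$.
Apply Lemma \ref{cells} with $S=\emptyset$, $A=\emptyset$, $A'=X$ and $s=p$.
Since $\GG(\emptyset)=\BB$ is contractible, the map $\OO\simeq\GG(X)\to\Map(X,Y)$ is $(c-p-2)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\PP^S$ be the homotopy pullback of
\[\OO^S\to\prod_{j\in S\cap T}\Map(X_j,\hat Y_j)\leftarrow\prod_{j\in S\cap T}\Map(X_j,Y_j^\flat).\]
It suffices to show that each map $\PP^S\to\PP^{S\cup\{i\}}$ is $1$-connected.
If $i\notin T$, it is a homotopy base change of $\OO^S\subset\OO^{S\cup\{i\}}$, which is $1$-connected by the proof of
Theorem \ref{t1}. If $i\in T$, it is a homotopy base change of
\begin{equation}\label{one}
\OO^S\to\OO^{S\cup\{i\}}\x^h_{\Map(X,\hat Y)}\Map(X,Y^\flat),
\end{equation}
where $\x^h$ denotes the homotopy pullback. We will prove that \eqref{one} is $1$-connected.
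Since $2q-3\le p\le2q+c_i-5$, we have $c_i\ge2$ and hence $c\ge5$. Put $s=p-q+2$. Then
\[q-1\le s\le p-1,\qquad c-s-2=2c-m-4\ge1.\]

{\it Step 1: a functorial model.}
Form $E_b^\flat\subset\hat E_b$ as in \S\ref{s2}, with $V=\R^m$.
Let $\QQ$ be the space of pairs $(b,\xi)$ with $b\in\BB$ and $\xi\colon X\to\hat E_b$.
Let $\QQ^\flat\subset\QQ$ be defined by $\xi(X)\subset E_b^\flat$.
The spaces $\OO^S\subset\QQ^\flat$ and $\OO^{S\cup\{i\}}\subset\QQ$ are cut out by the affine condition $\psi=\id_C$.
The first inclusion is an equivalence on each fiber over $\BB$, so it is a weak equivalence by Lemma \ref{fiber}.
We claim that the second is $2$-connected.

Suppose that $Z=Z_b$ is a polyhedron of dimension $\le a:=m-q$, and consider the maps
\[F(Z)\to\hat E_b\to\Map\bigl(Z,\widehat{\R^m\but0}\bigr),\]
the second of which sends $(\phi,\psi)$ to $z\mapsto(\phi,\psi-z)$.
The space $\hat E_b$ consists of maps $C\to\R^{2m}\but(0\x Z)$ with boundary values in a contractible set. So the second
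map is obtained by $m$-fold looping from that of Lemma \ref{dual} for $0\x Z\subset\R^{2m}$, and is
$(3m-2a-3)$-connected.
The composite factors through the space of sections of the bundle over $Z$ with fibers $F(\{z\})$, and this space is
equivalent to $F(Z)$ by $(*)$. Each $F(\{z\})\to\widehat{\R^m\but0}$ is equivalent to the suspension map
$S^{m-1}\to\Omega^m\Sigma^mS^{m-1}$, as one sees by restricting to genuine maps. So the composite is
$(2m-3-a)$-connected. Since $a<m$, so is $F(Z)\to\hat E_b$.
By Lemmas \ref{fiber} and \ref{gp}, the connectivity of $\OO^{S\cup\{i\}}\subset\QQ$ is at least $2m-3-a-p=c-3\ge2$.

Let $P=\QQ\x^h_{\Map(X,\hat Y)}\Map(X,Y^\flat)$, where $\QQ\to\Map(X,\hat Y)$ is induced by the maps $e_b$.
By the above, it remains to prove that $\QQ^\flat\subset P$ is $1$-connected.
By an {\it exit} from a point of $P$ we mean a homotopy class of paths from this point to $\QQ^\flat$.

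{\it Step 2: carriers.}
A {\it carrier} is a compact polyhedron $A$ homotopy equivalent to one of dimension $\le p$.%
\footnote{To form $\hat A$, we regard $A$ as a subpolyhedron of a compact contractible $V$, and maps from $A$ to $E_b$ or
$Y$ as maps of pairs. Whenever $A'$ is obtained from $A$ by attaching cells, we choose $V'\supset V$ with
$A'\cap V=A$, for instance the cone on $V\cup_AA'$. Extensions of maps into Banach spaces form convex sets, so none of
this affects homotopy types. By homotopy invariance, Lemma \ref{cells} applies to a carrier with cells attached.}
Let $P(A)$ be the space of tuples $\pi=(b,\iota,\xi,\delta)$, where $(b,\iota)\in\GG(A)$, $\xi\colon X\to\hat A$, and $\delta$
is a deformation into $Y^\flat$ of the map $X\to\hat Y$ induced from $\xi$ by $h:=e_b\iota$.
Pushing $\xi$ forward by $\iota$ gives a map $P(A)\to P$.

A {\it solution} of $\pi$ consists of
\begin{itemize}
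\item a carrier $A'$ obtained from $A$ by attaching cells of dimension $\le s$;
\item an extension $h'\colon A'\to Y$ of $h$;
\item a deformation $\ell$ of the map $(\xi,\delta)\colon X\to\hat A'\x^h_{\hat Y}Y^\flat$ into $(A')^\flat$.
\end{itemize}
If a map $A'\to Y$ is $t$-connected, where $t\ge q-1$, then $(A')^\flat\to\hat A'\x^h_{\hat Y}Y^\flat$ is
$(t+q-2)$-connected, by the relative Freudenthal theorem.%
\footnote{Both $A'$ and $Y$ are $(q-2)$-connected, and $q\ge3$. By homotopy excision, $\pi_n(Y,A')\to\pi_n(Y/A')$ is
bijective for $n\le t+q-2$ and surjective for $n=t+q-1$. For $n\le t+q-1\le2t$, the group $\pi_n(Y/A')$ is stable and,
by excision again, equals $\pi_{n+m}(\Sigma^mY,\Sigma^mA')$.}
So $\ell$ exists if $t=s$, and is unique up to homotopy if $t=s+1$.
Any map to $Y$ can be made $t$-connected by attaching cells of dimension $\le t$, and by compactness a deformation or a
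homotopy of deformations involves only finitely many of them. Therefore every $\pi$ has a solution.
Moreover, for any two solutions, $\ell_1$ and $\ell_2$ become homotopic in some carrier $A''\to Y$ obtained from
$A_1'\cup_AA_2'$ by attaching cells of dimension $\le s+1$.

{\it Step 3: a canonical exit.}
Take a solution of $\pi$. By Lemma \ref{cells}, the map
\[\GG(A')\to\GG(A)\x_{\Map(A,Y)}\Map(A',Y)\]
is $1$-connected. So there is a path from $((b,\iota),h')$ to the image of a point of $\GG(A')$, and this path
together with this point is unique up to homotopy.
Move along the path, keeping $\xi$ fixed and dragging $\delta$ and $\ell$ along by homotopy lifting.
We arrive at a point of $P(A')$, and from there we follow $\ell$.
The image of this route in $P$ is an exit $\sigma(\pi)$ from the image of $\pi$.

This exit does not depend on the solution. Indeed, given two solutions, take $A''$ as in Step 2.
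Since $c-(s+1)-2\ge0$, Lemma \ref{cells} provides a path for the pair $(A'',A)$.
Its restrictions are admissible paths for $A'_1$ and $A'_2$. The two resulting exits agree, since $\ell_1$ and
$\ell_2$ are homotopic in $A''$.

The exit $\sigma$ has three further properties.
\begin{enumerate}
\item[(i)] Along a path in $P(A)$, $\sigma$ changes by composition with the image of this path. This holds because a
solution can be dragged along the path.
\item[(ii)] If $\xi(X)\subset\hat A_0$ for a smaller carrier $A_0\subset A$ with the same $V$, then $A_0$ and $A$ give the
same exit. Indeed, a solution $A_0'$ for $A_0$ gives the solution $A\cup_{A_0}A'_0$ for $A$, and an admissible path for
the latter restricts to one for the former.
\item[(iii)] If $\xi(X)\subset A^\flat$ and $\delta$ is constant, then $\sigma$ is the class of the constant path.
To see this, take $A'=A$ and constant $\ell$.
\end{enumerate}

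{\it Step 4: conclusion.}
Consider a path $\pi_t=(b_t,\xi_t,\delta_t)$ in $P$ with both ends in $\QQ^\flat$, and write $\xi_t=(\phi_t,\psi_t)$.
After a small homotopy keeping the ends in $\QQ^\flat$, the maps $\phi$ and $\psi$ are PL on $I\x C\x X$.
After multiplying $\phi$ by a generic scalar close to $1$, none of the finitely many matrices
$\partial\phi/\partial y$ has eigenvalue $1$.
Then on each simplex the equation $\phi_t^y(x)=y$ determines $y$ from $t$ and $x$.
So for each $t$ its solutions $(y,x)$ form a polyhedron of dimension $\le p$.
The image of this polyhedron under $\psi_t$ is a compact polyhedron $\Theta_t\subset E_{b_t}$ of dimension $\le p$.

A small regular neighborhood $N$ of $\Theta_t$ in $E_{b_t}$ is a carrier, with $V$ a fixed large cube.
Taking the inclusion for $\iota$, we lift $\pi_t$ to $P(N)$ and get an exit $\sigma_t$ from $\pi_t$.
By (ii), it does not depend on $N$.
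For $t'$ close to $t$ we still have $\Theta_{t'}\subset\Int N$ and $N\subset E_{b_{t'}}$.
So by (ii) and (i), $\sigma_{t'}$ is obtained from $\sigma_t$ by composition with the segment of our path between
$t'$ and $t$. Hence $\sigma_0$ is the whole path followed by $\sigma_1$.
By (iii), both $\sigma_0$ and $\sigma_1$ are constant. Thus $\pi_1(P,\QQ^\flat)$ is trivial for every basepoint.
The same construction, applied to a single point of $P$, connects it to $\QQ^\flat$.
So $\QQ^\flat\subset P$ is $1$-connected.
\end{proof}

\section{Discussion}

Several of the ingredients are familiar from other problems.
Lemma \ref{dual} is an unstable form of Spanier--Whitehead duality.
The use of stable homotopy theory in place of a Whitney trick is in the spirit of Klein and Williams \cite{KW};
see also \cite{GM} for spaces of link maps.
Letting the map depend on the point $y$ at which it is tested amounts to taking the linear approximation of Weiss
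\cite{We}, here with respect to open subsets of the target.
For curves in the plane, $\hat\mu$ records the winding numbers of the components around crossing points, and
invariants of this kind are due to Vassiliev \cite{Va}.

Theorem \ref{t3} is modeled on the classification of link maps $S^{p_1}\sqcup S^{p_2}\to S^m$ by Habegger and Kaiser
\cite{HK}. For two components the inequality $m\le2c-5$ becomes their condition $2p_1+2p_2\le3m-5$.
The idea of improving the homotopy type of a complement by a homotopy of the other components also comes from their
work.

The results above do not classify ornaments in all dimensions.
For $m\ge2c-4$ we have no general classification, and we have not proved that the bound $2c-5$ in
Theorem \ref{t3} is sharp, although its analogue for link maps is \cite{HK}.
In the critical dimension $\sum p_i=(r-1)m-1$, the only case not covered by Corollary \ref{c1} is that of three
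graphs in the plane, where Theorem \ref{t1} gives just the surjectivity of $\hat\mu$.
(If some $p_i\ge m$ in this dimension, then $q_i>m$ and all ornaments are trivial.)

\end{document}
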